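\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cala}{\mathcal A}
\newcommand{\calb}{\mathcal B}
\newcommand{\cale}{\mathcal E}
\newcommand{\calg}{\mathcal G}
\newcommand{\calh}{\mathcal H}
\newcommand{\calk}{\mathcal K}
\newcommand{\src}{\mathbf s}
\newcommand{\rng}{\mathbf r}
\newcommand{\Op}{\mathrm{Op}}

\title{Strict Rankin-Cohen deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we make Rankin-Cohen deformations strict in the sense of Rieffel, without a projective structure. We first give a closed universal deformation formula for the Connes-Moscovici Hopf algebra $\calh_1$. It does not use the commutativity of the operators $\delta_n$, and it is defined over the integers. We then show that, after a change of gauge, it is the asymptotic expansion of a strict quantization for every action that is implemented by a regular representation of the $ax+b$ group. This applies to the reduced $C^*$-algebra of the transverse frame groupoid of every transversely oriented codimension one foliation with Hausdorff holonomy groupoid. Finally, we show that neither the implementation nor the Hausdorff condition can be omitted.
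\end{abstract}

\section{Introduction}

The transverse symmetry of a codimension one foliation is described by the Hopf algebra $\calh_1$ of Connes and Moscovici \cite{cm1}. The same Hopf algebra acts on modular Hecke algebras. This led Connes and Moscovici \cite{cm2} to extend the Rankin-Cohen products of modular forms \cite{z,cmz} to a universal deformation formula for those $\calh_1$ actions that have a projective structure.

Bieliavsky, Tang and Yao \cite{bty} recovered this formula from Fedosov's construction. They also proved that its first term $RC_1$ is a noncommutative Poisson structure for every $\calh_1$ action. Tang and Yao \cite{ty} then constructed a universal deformation formula without a projective structure, and computed it up to second order. We refer to \cite{rty} for a survey. In these works the deformation parameter is formal, and the introduction of \cite{bty} asks whether the deformation can be made strict in the sense of Rieffel \cite{r1,r2}.

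The strict deformations that we know of in this direction use group actions. Rieffel \cite{r2} deformed $C^*$-algebras along actions of $\R^d$, and Tang \cite{t} applied his method to \'etale groupoids. Bieliavsky and Gayral \cite{bg} treated actions of negatively curved K\"ahlerian Lie groups. These include the $ax+b$ group, which corresponds to the case $\delta_1=0$. When $\delta_1\neq0$, the generator $X$ of $\calh_1$ is not a derivation, and there is no group of automorphisms over which to integrate. The purpose of this paper is to answer the question of \cite{bty} in that case.

We begin with the formal theory. Theorem \ref{thm:twist} states that the ordered product
\[
\prod_{j=Y-1}^{0}\big(1-t(X+j\delta_1)\big)^{-1},
\]
with $Y$ placed in the second tensor factor, is a universal deformation formula. Only the relations $[Y,X]=X$ and $[Y,\delta_1]=\delta_1$ are needed, and the formula makes sense over any commutative ring. For $\delta_1=0$ it is the Jordanian twist of Coll, Gerstenhaber and Giaquinto \cite{cgg}. As in Cohen, Manin and Zagier \cite{cmz}, the underlying idea is the composition of pseudodifferential operators on the line.

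Our main result is Theorem \ref{thm:main}. It concerns an action on a dense subalgebra of a $C^*$-algebra in which $X$ and $Y$ are implemented by a unitary representation of the $ax+b$ group. We construct quantization maps whose products are given, in operator norm and to all orders, by a formula with first term proportional to $RC_1$. These maps form a strict quantization exactly when the representation satisfies a high frequency condition, which we call regularity. They can then be corrected to a strict deformation quantization. The construction is an abstract form of Kohn-Nirenberg quantization, which was used for affine groups in \cite{bgnt}.

In Theorem \ref{thm:fol} we verify these hypotheses for every transversely oriented codimension one foliation with Hausdorff holonomy groupoid. The classical fiber is the \emph{reduced} $C^*$-algebra. No amenability or exactness is assumed, whereas the general continuity theorem for fields of groupoid algebras \cite{lr}, which covers Connes' tangent groupoid \cite{c}, asks for amenable fibers. For a group acting on the line, Theorem \ref{thm:int} gives a deformed product as an absolutely convergent integral. Section \ref{sec:sharp} shows that the result fails for arbitrary actions, and that for the Reeb foliation $RC_1$ is not even defined on the reduced algebra.

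Two points are left open. We do not know whether an action that has a covariant representation always has a regular one. Also, for projective actions we compare our formula with that of \cite{cm2,bty} only in first order.

\section{Prerequisites}

This section fixes the notation and the meaning of the word strict.

\subsection{Foliation algebras and their Hopf symmetry}\label{sec:fol}

Let $\calk$ be the algebra generated by $X,Y,\delta$ subject only to
\[
[Y,X]=X,\qquad [Y,\delta]=\delta .
\]
It is a Hopf algebra in which $Y$ and $\delta$ are primitive and
\[
\Delta X=X\otimes1+1\otimes X+\delta\otimes Y .
\]
Put $\delta_1=\delta$ and $\delta_{n+1}=[X,\delta_n]$. Then $\calh_1$ is the quotient of $\calk$ by the relations $[\delta_m,\delta_n]=0$, so every $\calh_1$ action is a $\calk$ action. An action on an algebra always means a module algebra structure. On a $*$-algebra we also require
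\begin{equation}\label{eq:real}
Y(a^*)=Y(a)^*,\qquad \delta(a^*)=-\delta(a)^*,\qquad X(a^*)=\big((X-\delta Y)a\big)^* .
\end{equation}

Let $M$ be a countable disjoint union of copies of $\R$, with coordinate $x$. Let $\calg\rightrightarrows M$ be a second countable \'etale Lie groupoid whose local bisections preserve the orientation. Its source and range maps are denoted by $\src$ and $\rng$. The main example is the holonomy groupoid of a transversely oriented codimension one foliation, restricted to a complete transversal made of intervals.

A bisection $\phi$ acts on the frame bundle $FM=M\times\R^+$ by $\tilde\phi(x,y)=(\phi(x),\phi'(x)y)$, and this preserves the measure $\omega=dx\,dy/y^2$. The convolution algebra $\cala_\calg=C_c^\infty(\calg\ltimes FM)$ is spanned by the elements $fU_\phi$, where $f$ is smooth with compact support in the range of $\tilde\phi$, and $U_\phi f=(f\circ\tilde\phi^{-1})U_\phi$. When $\calg$ is Hausdorff, $\calh_1$ acts on $\cala_\calg$ by \cite{cm1}
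\begin{equation}\label{eq:action}
X(fU_\phi)=y\partial_xf\,U_\phi,\qquad Y(fU_\phi)=y\partial_yf\,U_\phi,\qquad
\delta(fU_\phi)=y\frac{(\phi^{-1})''}{(\phi^{-1})'}fU_\phi ,
\end{equation}
and (\ref{eq:real}) holds. For $m\in FM$, let $\lambda_m$ be the regular representation on $\ell^2$ of the set of arrows with source $m$. The reduced norm is $\|a\|_r=\sup_m\|\lambda_m(a)\|$.

\subsection{Universal deformation formulas}

A \emph{universal deformation formula} is an element $R=1\otimes1+\sum_{n\geq1}t^nR_n$ of $(\calk\otimes\calk)[[t]]$ such that
\begin{equation}\label{eq:udf}
(\Delta\otimes1)(R)\,(R\otimes1)=(1\otimes\Delta)(R)\,(1\otimes R),\qquad
(\varepsilon\otimes1)R=(1\otimes\varepsilon)R=1 .
\end{equation}
For an action on $\cala$, we write $R_n(a,b)$ for the image of $R_n(a\otimes b)$ under multiplication. Then $\sum t^nR_n(a,b)$ is an associative product on $\cala[[t]]$.

If $u=1+tu_1+\cdots\in\calk[[t]]$ and $\varepsilon(u)=1$, then $\Delta(u^{-1})R(u\otimes u)$ is again a universal deformation formula, said to be \emph{gauge equivalent} to $R$. Its first term is $R_1-\partial u_1$, where $\partial h=\Delta h-h\otimes1-1\otimes h$. We put
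\[
\Pi=X\otimes Y-Y\otimes X-\delta Y\otimes Y .
\]
This is $-\frac12RC_1$ in the notation of \cite[Prop. 6.1]{bty}.

\subsection{Strict quantization}

\begin{dfn}\label{dfn:strict}
Let $\calk$ act on a dense $*$-subalgebra $\cala$ of a $C^*$-algebra $A$, and let $R$ be a universal deformation formula with $R_1=\frac12\Pi$. A \emph{strict quantization with expansion $R$} consists of $C^*$-algebras $A_\hbar$ and $*$-preserving linear maps $Q_\hbar:\cala\to A_\hbar$, $0\leq\hbar\leq1$, with the following properties.
\begin{enumerate}
\item[(i)] $A_0=A$, $Q_0$ is the inclusion, $Q_\hbar(\cala)$ generates $A_\hbar$, and the sections $\hbar\mapsto Q_\hbar(a)$ generate a continuous field of $C^*$-algebras over $[0,1]$.
\item[(ii)] For all $a,b\in\cala$ and all $N$,
\[
\Big\|Q_\hbar(a)Q_\hbar(b)-\sum_{n<N}(i\hbar)^nQ_\hbar\big(R_n(a,b)\big)\Big\|=O(\hbar^N).
\]
\end{enumerate}
It is a \emph{strict deformation quantization} if, in addition, each $Q_\hbar$ is injective and its range is a subalgebra.
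\end{dfn}

In the latter case one pulls back the products and the $C^*$-norms to $\cala$. This gives a strict deformation quantization in the direction of $\frac12\Pi$ as defined in \cite{r1,r2}, where (ii) is required only to first order. The distinction between the two notions is discussed in \cite{r3}.

\section{A closed universal deformation formula}\label{sec:formula}

Fix a scalar $\kappa$, and put $x_j=X+(j+\kappa)\delta$. For integers $m\geq0$ define
\[
G(m)=(1-tx_0)(1-tx_1)\cdots(1-tx_{m-1})=\sum_nt^nG_n(m).
\]
We have $G_n(m+1)-G_n(m)=-G_{n-1}(m)x_m$. By induction, $G_n(m)$ is the value at $z=m$ of a polynomial
\[
G_n(z)=\sum_{j\leq2n}G_{n,j}z^j,\qquad [Y,G_{n,j}]=nG_{n,j}.
\]
Let $F(z)=G(z)^{-1}$. Its coefficients are the polynomials determined by
\[
F_n(m)=\sum_{m>j_1\geq\cdots\geq j_n\geq0}x_{j_1}\cdots x_{j_n},
\]
and it satisfies
\begin{equation}\label{eq:rec}
F(0)=1,\qquad (1-tx_z)F(z+1)=F(z).
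\end{equation}
We denote by $F$ and $G=F^{-1}$ the elements of $(\calk\otimes\calk)[[t]]$ obtained by putting the coefficients in the first factor and substituting $1\otimes Y$ for $z$.

\begin{thm}\label{thm:twist}
The element $F$ is a universal deformation formula of $\calk$, and hence of $\calh_1$. Its first term is
\[
F_1=\tfrac12\Pi+\partial\big(\tfrac12XY+(\kappa-\tfrac12)X\big).
\]
\end{thm}

\pf Let $\Phi_m$ be obtained from $F(z)$ by substituting $1\otimes(Y+m)$ for $z$, so that $\Phi_0=F$. By (\ref{eq:rec}),
\[
\big(1-t(x_m\otimes1+\delta\otimes Y)\big)\Phi_{m+1}=\Phi_m .
\]
Since $x_m(Y+1)=Yx_m$, we also have $(1\otimes x_m)\Phi_{m+1}=\Phi_m(1\otimes x_m)$. Now $\Delta x_m=x_m\otimes1+\delta\otimes Y+1\otimes x_m$, and the two identities combine to
\begin{equation}\label{eq:step}
\Delta(1-tx_m)\,\Phi_{m+1}=\Phi_m\,\big(1\otimes(1-tx_m)\big).
\end{equation}
Iterating, we get $\Delta(G(m))\Phi_m=\Phi_0(1\otimes G(m))$, that is,
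\begin{equation}\label{eq:twistm}
\Delta(F(m))\,\Phi_0=\Phi_m\,(1\otimes F(m)).
\end{equation}
At each order in $t$, the third tensor factor in the first equation of (\ref{eq:udf}) contains only polynomials in $Y$. Equation (\ref{eq:twistm}) is its value at $Y=m$. As it holds for all $m\geq0$, the equation follows. The counit conditions are clear.

Finally, $F_1=X\otimes Y+\frac12\delta\otimes Y^2+(\kappa-\frac12)\delta\otimes Y$, while
\[
\partial X=\delta\otimes Y,\qquad
\partial(XY)=X\otimes Y+Y\otimes X+\delta Y\otimes Y+\delta\otimes Y^2 .
\]
This gives the stated form of $F_1$. \eop

\begin{cor}
Let $A=\bigoplus_{l\in\mathbb Z}A_l$ be a graded algebra over a commutative ring, and let $\delta$ be a derivation of degree one. Let $X$ be a linear map of degree one such that $X(ab)=X(a)b+aX(b)+l\,\delta(a)b$ for $b\in A_l$. Take $\kappa=0$, and define $F(l)$ for $l\in\mathbb Z$ by (\ref{eq:rec}). Then
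\[
a\star b=F(l)(a)\,b,\qquad b\in A_l,
\]
defines an associative product on $A[[t]]$.
\end{cor}

\pf Let $Y=l$ on $A_l$, and let $\Phi_m=F(l+m)\otimes1$ on $A\otimes A_l$. The proof of (\ref{eq:step}) holds for these operators and all $m\in\mathbb Z$. All factors are invertible, so (\ref{eq:twistm}) holds for all $m\in\mathbb Z$. It gives $(a\star b)\star c=a\star(b\star c)$ for $c\in A_m$. \eop

In the rest of the paper we take $\kappa=\frac12$. Thus $x_0=X+\frac12\delta$ and $G_1(z)=-zX-\frac12z^2\delta$.

\section{Strict deformation of covariant actions}

\subsection{Covariant representations}

Consider a unitary representation of the connected $ax+b$ group on a Hilbert space $H$. Let $X_0$ and $L$ be its skew-adjoint generators, with $[L,X_0]=X_0$, and let $H^\infty$ be the space of smooth vectors. We write
\[
D=iX_0,\qquad \|w\|_m=\sum_{j\leq m}\|L^jw\| .
\]

\begin{dfn}\label{dfn:cov}
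Let $\calk$ act on a dense $*$-subalgebra $\cala$ of a $C^*$-algebra $A$. A faithful representation of $A$ on $H$ is \emph{covariant} if every $a\in\cala$ preserves $H^\infty$ and satisfies there
\begin{equation}\label{eq:cov}
[L,a]=Y(a),\qquad [X_0,a]=X(a)+\delta(a)(L+\tfrac12).
\end{equation}
It is \emph{regular} if, for all $a\in\cala$ and $\epsilon>0$, there are unit vectors $w_\hbar\in H^\infty$, $0<\hbar\leq1$, with
\[
\sup_\hbar\|w_\hbar\|_4<\infty,\qquad \limsup_{\hbar\to0}\|(\hbar D-1)w_\hbar\|\leq\epsilon,\qquad
\liminf_{\hbar\to0}\|aw_\hbar\|\geq\|a\|-\epsilon .
\]
\end{dfn}

Regularity says that the norm of $A$ can be seen where $D$ is large and $L$ stays bounded.

\begin{ex}\rm
A strongly continuous action of the $ax+b$ group on $A$ gives an action of $\calk$ on the smooth elements, with $\delta=0$. Take any faithful covariant representation, and tensor it with the representation $D=\xi$, $L=\xi\partial_\xi$ on $L^2(\R^+,d\xi/\xi)$. The result is regular, as one sees from the vectors $v\otimes\psi(\hbar\xi)$ with $v$ smooth and $\psi$ supported near $1$.
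\end{ex}

\begin{thm}\label{thm:main}
There is a universal deformation formula $R$ of $\calk$, gauge equivalent to $F$ and with $R_1=\frac12\Pi$, that has the following properties.
\begin{enumerate}
\item For every covariant representation, the maps $Q_\hbar$ defined in (\ref{eq:Q}) preserve $*$, satisfy Definition \ref{dfn:strict}(ii), and obey $\limsup_{\hbar\to0}\|Q_\hbar(a)\|\leq\|a\|$.
\item They form a strict quantization with expansion $R$ if and only if the representation is regular.
\item In that case, every $\calk$-stable $*$-subalgebra of $\cala$ of countably infinite dimension has a strict deformation quantization with expansion $R$.
\end{enumerate}
\end{thm}

If $A$ is separable and infinite dimensional, any countable subset of $\cala$ lies in a dense subalgebra as in part 3. The proof occupies the rest of this section.

\subsection{The basic estimate}

Let $P$ be the spectral projection of $D$ for $(0,\infty)$. It commutes with the group. The Stone-von Neumann theorem, applied to $\log D$ and $L$, gives a Hilbert space $\cale$ with
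\[
PH=L^2(\R^+,d\xi/\xi;\cale),\qquad D=\xi,\qquad L=\xi\partial_\xi .
\]
For $w\in H^\infty$ we write $w(\xi)$ for the value of the smooth function $Pw$. The Sobolev inequality in the variable $\log\xi$ gives $\|w(\xi)\|\leq\|w\|_1$.

Fix a real function $\chi\in C_c^\infty(\R)$ that is supported in $(\frac12,2)$ and equals $1$ near $1$. Define $E=E_\hbar:H^\infty\to\cale$ and $J=J_\hbar:\cale\to H^\infty$ by
\[
Ew=w(1/\hbar),\qquad (Jv)(\xi)=\chi(\hbar\xi)v,
\]
and set
\[
q(a)=q_\hbar(a)=E\,a\,J .
\]
From now on $t=i\hbar$, so that $tX_0=\hbar D$ and $E\,tX_0=E$. Constants may depend on the elements of $\cala$ involved and on the order of an estimate. They do not depend on $\hbar\in(0,1]$ or on vectors.

We have $\|Jv\|_m\leq C\|v\|$, and (\ref{eq:cov}) gives $\|aw\|_m\leq C\|w\|_m$. Hence $q_\hbar(a)$ is a bounded operator on $\cale$, uniformly in $\hbar$. Since $E_{\hbar e^{-s}}=E_\hbar e^{sL}$ and $J_{\hbar e^{-s}}=e^{-sL}J_\hbar$, we get
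\begin{equation}\label{eq:scale}
\frac{d}{ds}\,q_{\hbar e^{-s}}(a)=q_{\hbar e^{-s}}(Ya).
\end{equation}
This holds first on each vector, and then in norm because all derivatives are bounded.

We say that $w\in H^\infty$ \emph{vanishes to order $n$} if $EL^jw=0$ for all $j<n$.

\begin{lem}\label{lem:div}
If $w$ vanishes to order $2N$, then $\|Eaw\|\leq C\hbar^N\|w\|_{3N+1}$.
\end{lem}

\pf We use induction on $N$, the case $N=0$ being clear. Let $N\geq1$. Put $g(\eta)=(1-\chi(\eta))/(1-\eta)$ and
\[
w'=g(\hbar D)w+w'',\qquad w''(\xi)=\frac{\chi(\hbar\xi)\,w(\xi)}{1-\hbar\xi}.
\]
All the functions $(\eta\partial_\eta)^jg$ are bounded on $\R$. So $g(\hbar D)$ preserves $H^\infty$ and is uniformly bounded for each norm $\|\cdot\|_m$. Since $w(1/\hbar)=0$, the function $w''$ is smooth. Taylor's formula in the variable $\hbar\xi$ and the Sobolev inequality give $\|w''\|_m\leq C\|w\|_{m+2}$. Thus
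\[
w=(1-tX_0)w',\qquad \|w'\|_m\leq C\|w\|_{m+2}.
\]
Using $E(1-tX_0)=0$ and (\ref{eq:cov}), we find
\[
Eaw=tE[X_0,a]w'=t\,E\,x_0(a)w'+t\,E\,\delta(a)Lw'.
\]
Both $w'$ and $Lw'$ vanish to order $2N-2$. By the induction hypothesis, the right side has norm at most $C\hbar^N\|w'\|_{3N-1}\leq C\hbar^N\|w\|_{3N+1}$. \eop

The formula of Section \ref{sec:formula} now appears in the following expansion.

\begin{lem}\label{lem:exp}
For all $w\in H^\infty$ and $N\geq1$,
\[
\Big\|Eaw-\sum_{n<N}t^n\sum_jq(G_{n,j}a)\,EL^jw\Big\|\leq C\hbar^N\|w\|_{3N+1}.
\]
\end{lem}

\pf Put $J_m=(\hbar D)^mJ$. The vectors $(L-m)J_mv$ vanish near $\xi=1/\hbar$, and each of their norms $\|\cdot\|_k$ is bounded by a multiple of $\|v\|$. Therefore Lemma \ref{lem:div} gives
\begin{align*}
EaJ_{m+1}=Ea\,tX_0J_m&=EaJ_m-tE\big(x_0(a)+\delta(a)L\big)J_m\\
&=E\big((1-tx_m)a\big)J_m+O(\hbar^\infty).
\end{align*}
By induction, $EaJ_m=q(G(m)a)+O(\hbar^\infty)$.

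Let $\ell_0,\dots,\ell_{2N-1}$ be the Lagrange interpolation polynomials for the nodes $0,\dots,2N-1$. Since $EL^jJ_m=m^j$, the vector
\[
w_1=w-\sum_mJ_m\,E\ell_m(L)w
\]
vanishes to order $2N$. Moreover $\|w_1\|_{3N+1}\leq C\|w\|_{3N+1}$. Lemma \ref{lem:div} shows that
\[
Eaw=\sum_mq(G(m)a)\,E\ell_m(L)w+O\big(\hbar^N\|w\|_{3N+1}\big).
\]
The terms of $G(m)$ of order $n\geq N$ can be absorbed in the error. For $n<N$ the polynomial $G_n$ has degree less than $2N$, so $\sum_mG_n(m)\ell_m(z)=G_n(z)$. \eop

\subsection{Product, adjoint and norm}

We write $B_\hbar\sim\sum t^nB_{n,\hbar}$ if $\|B_\hbar-\sum_{n<N}t^nB_{n,\hbar}\|=O(\hbar^N)$ for every $N$.

\begin{prop}\label{prop:prod}
For $a,b\in\cala$, we have $q(a)q(b)\sim\sum_nt^nq(F_n(a,b))$.
\end{prop}

\pf The vectors $LJv$ vanish near $1/\hbar$. By (\ref{eq:cov}) and Lemma \ref{lem:div}, it follows that $EL^jbJ=q(Y^jb)+O(\hbar^\infty)$. Lemma \ref{lem:exp} with $w=bJv$ then gives
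\[
q(ab)\sim\sum_nt^n\sum_jq(G_{n,j}a)\,q(Y^jb).
\]
The right side is the image of $G(a\otimes b)$ under the linear map $a'\otimes b'\mapsto q(a')q(b')$. Apply this expansion to the coefficients of $F(a\otimes b)$ in place of $a\otimes b$, and use $GF=1$. \eop

\begin{prop}\label{prop:adj}
We have $q(a^*)^*\sim q(Wa)$, where
\[
W=\sum_nt^n\sum_jG_{n,j}(-Y)^j=1+t\big(XY-\tfrac12\delta Y^2\big)+\cdots .
\]
\end{prop}

\pf Fix $N\geq1$. Choose a real $\rho\in C_c^\infty(\R)$ with integral $1$ whose moments of orders $1,\dots,5N-1$ vanish. Put $\rho_\epsilon(s)=\rho(s/\epsilon)/\epsilon$, and define $I_\epsilon:\cale\to H^\infty$ by $(I_\epsilon v)(\xi)=\rho_\epsilon(\log\hbar\xi)v$. Taylor's formula gives $\|I_\epsilon^*w-Ew\|\leq C\epsilon^{5N}\|w\|_{5N+1}$. Taking $w=a^*Jv$ and passing to adjoints, we obtain
\[
J^*aI_\epsilon=q(a^*)^*+O(\epsilon^{5N}).
\]

On the other hand, $J^*aI_\epsilon v=\int\chi(e^s)E_{\hbar e^{-s}}\,aI_\epsilon v\,ds$. We apply Lemma \ref{lem:exp} with the parameter $\hbar e^{-s}$, noting that
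\[
E_{\hbar e^{-s}}L^jI_\epsilon v=\rho_\epsilon^{(j)}(s)v,\qquad \|I_\epsilon v\|_{3N+1}\leq C\epsilon^{-3N-2}\|v\| .
\]
For small $\epsilon$ we have $\chi(e^s)=1$ on the support of $\rho_\epsilon$. Hence, for small $\hbar$ and $\epsilon$,
\[
J^*aI_\epsilon=\sum_{n<N}t^n\sum_j\int\rho_\epsilon^{(j)}(s)\,e^{-ns}q_{\hbar e^{-s}}(G_{n,j}a)\,ds+O(\hbar^N\epsilon^{-3N-2}).
\]
By (\ref{eq:scale}) and $[Y,G_{n,j}]=nG_{n,j}$, differentiating $e^{-ns}q_{\hbar e^{-s}}(G_{n,j}a)$ in $s$ replaces $a$ by $Ya$. Integration by parts and Taylor's formula show that each integral equals $q_\hbar(G_{n,j}(-Y)^ja)+O(\epsilon^{5N})$. With $\epsilon=\hbar^{1/10}$, all the errors are $O(\hbar^{N/2})$. Since $N$ is arbitrary, the expansion follows. \eop

In particular, $q(a^*a)=q(a)^*q(a)+O(\hbar)$.

\begin{prop}\label{prop:norm}
We have $\limsup_{\hbar\to0}\|q_\hbar(a)\|\leq\|a\|$. The representation is regular if and only if $\|q_\hbar(a)\|\to\|a\|$ for all $a\in\cala$.
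\end{prop}

\pf Let $w\in C_c^\infty(\R^+;\cale)$ be supported in $|\log\hbar\xi|\leq\epsilon\leq1$, with $\hbar$ small. On this support, Lemma \ref{lem:exp} with $N=1$ and (\ref{eq:scale}) give
\begin{align*}
(a^*aw)(\xi)&=q_{1/\xi}(a^*a)w(\xi)+O(\hbar\|w\|_4)\\
&=q_\hbar(a)^*q_\hbar(a)w(\xi)+O\big(\epsilon\|w(\xi)\|+\hbar\|w\|_4\big).
\end{align*}
Pairing with $w$, we get
\begin{equation}\label{eq:norm}
\Big|\,\|aw\|^2-\int\|q_\hbar(a)w(\xi)\|^2\frac{d\xi}{\xi}\Big|\leq C\big(\epsilon\|w\|^2+\hbar\|w\|_4^2\big),
\end{equation}
where $C$ depends only on $a$.

Take first $w_\hbar(\xi)=\psi(\log\hbar\xi)v_\hbar$. Here $\psi$ is a fixed smooth function of $L^2$ norm one supported in $[-\epsilon,\epsilon]$, and $v_\hbar$ is a unit vector with $\|q_\hbar(a)v_\hbar\|\geq\|q_\hbar(a)\|-\hbar$. (If $\cale=0$ and $A\neq0$, then $q=0$ and the representation is not regular, so there is nothing to prove.) The norm $\|w_\hbar\|_4$ does not depend on $\hbar$, and (\ref{eq:norm}) gives
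\[
\|a\|^2\geq\|aw_\hbar\|^2\geq\|q_\hbar(a)\|^2-C\epsilon-o(1).
\]
This proves the first assertion. Since $\|(\hbar D-1)w_\hbar\|\leq e^\epsilon-1$, it also shows that the representation is regular if $\|q_\hbar(a)\|\to\|a\|$ for all $a$.

Conversely, assume regularity. Let $\epsilon$ be small, and take the vectors $w_\hbar$ of Definition \ref{dfn:cov} for $\epsilon^2$. Choose a smooth function $0\leq\beta\leq1$ that equals $1$ on $|\eta-1|\leq\epsilon/2$ and is supported in $|\log\eta|\leq\epsilon$. Put $w'_\hbar=\beta(\hbar D)w_\hbar$. Then $\|w'_\hbar\|\leq1$, the norms $\|w'_\hbar\|_4$ are bounded, and
\[
\|w_\hbar-w'_\hbar\|\leq\frac2\epsilon\|(\hbar D-1)w_\hbar\|\leq2\epsilon+o(1).
\]
By (\ref{eq:norm}), $\|q_\hbar(a)\|^2\geq\|aw'_\hbar\|^2-C\epsilon-o(1)$. Also $\liminf\|aw'_\hbar\|\geq\|a\|-\epsilon^2-2\epsilon\|a\|$. Letting $\epsilon\to0$ gives $\liminf\|q_\hbar(a)\|\geq\|a\|$. \eop

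\subsection{Proof of Theorem \ref{thm:main}}

For $\hbar>0$ we define
\begin{equation}\label{eq:Q}
Q_\hbar(a)=\frac12\Big(q_\hbar\big(a+\tfrac t2XYa\big)+q_\hbar\big(a^*+\tfrac t2XYa^*\big)^*\Big).
\end{equation}
This map is linear and preserves $*$. By (\ref{eq:real}) and $\bar t=-t$, the adjoint of $a^*+\frac t2XYa^*$ is $a-\frac t2(X-\delta Y)Ya$. Proposition \ref{prop:adj} therefore gives $Q_\hbar(a)\sim q(ua)$, with
\[
u=\frac12\Big(1+\tfrac t2XY+W\big(1-\tfrac t2(X-\delta Y)Y\big)\Big)=1+\tfrac t2XY+\cdots .
\]
Put $R=\Delta(u^{-1})F(u\otimes u)$. This element does not depend on the action, and $R_1=\frac12\Pi$ by Theorem \ref{thm:twist}. Propositions \ref{prop:prod} and \ref{prop:norm} now give part 1.

Let $A_\hbar$ be the $C^*$-algebra generated by $Q_\hbar(\cala)$. By (\ref{eq:scale}), any polynomial in the sections $Q_\hbar(a)$ is norm continuous on $(0,1]$. By part 1 it equals $q_\hbar(b)+O(\hbar)$, where $b\in\cala$ is its value at $\hbar=0$. So the sections generate a continuous field exactly when $\|q_\hbar(b)\|\to\|b\|$ for all $b$. Part 2 follows from Proposition \ref{prop:norm}.

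For part 3 we use a lemma on vector spaces. Unlike the rest of the construction, it involves arbitrary choices.

\begin{lem}\label{lem:straight}
Let $V$ and $Z$ be real vector spaces of countably infinite dimension, and let $Z$ be normed, with completion $\bar Z$. Let $Q_\hbar:V\to\bar Z$, $0<\hbar\leq1$, be linear maps that are pointwise continuous in $\hbar$. Then there are linear bijections $T_\hbar:V\to Z$, pointwise continuous in $\hbar$, such that $\|T_\hbar a-Q_\hbar a\|=O(e^{-1/\hbar})$ for every $a\in V$.
\end{lem}

\pf Let $a_1,a_2,\dots$ be a basis of $V$, and let $T_1$ be any linear bijection. Suppose that the bijection $T_{1/n}$ has been defined, with $\|T_{1/n}a_i-Q_{1/n}a_i\|<e^{-n}$ for $i<n$. By density and continuity, there are piecewise linear paths $z_1,\dots,z_n:[\frac1{n+1},\frac1n]\to Z$ with $z_i(\frac1n)=T_{1/n}a_i$ and
\[
\|z_i(\hbar)-Q_\hbar a_i\|<e^{-n}\quad(i<n),\qquad
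\|z_i(\tfrac1{n+1})-Q_{1/(n+1)}a_i\|<e^{-n-1}\quad(i\leq n).
\]
These paths span a finite dimensional space. Choose small vectors $e_1,\dots,e_n\in Z$ that are independent modulo this space, and add $(\frac1n-\hbar)e_i$ to $z_i(\hbar)$. The inequalities are preserved, and $(z_1(\hbar),\dots,z_n(\hbar))$ is now a path of linearly independent $n$-tuples in a finite dimensional subspace $Z'$.

The group $GL(Z')$ is a fiber bundle over the manifold of such tuples. So there is a continuous path $g_\hbar\in GL(Z')$ with $g_{1/n}=1$ and $g_\hbar z_i(\frac1n)=z_i(\hbar)$. Extend $g_\hbar$ by the identity on a complement of $Z'$, and set $T_\hbar=g_\hbar T_{1/n}$ on $[\frac1{n+1},\frac1n]$. This completes the induction. The estimate holds because $e^{-n}\leq e^{1-1/\hbar}$ on this interval. \eop

Let $\cala'$ be a subalgebra as in part 3. Let $\calb$ be the $*$-algebra generated by the $Q_\hbar(\cala')$ with $\hbar>0$ rational. It has countable dimension, and its closure contains $Q_\hbar(\cala')$ for all $\hbar>0$. Its dimension is infinite, because $\|Q_\hbar(a)\|\to\|a\|$ makes $Q_\hbar$ injective on any given finite dimensional subspace for small $\hbar$.

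Apply Lemma \ref{lem:straight} to the self-adjoint parts of $\cala'$ and $\calb$, and complexify. We obtain $*$-preserving bijections $T_\hbar:\cala'\to\calb$, pointwise continuous in $\hbar$, with $T_\hbar a=Q_\hbar a+O(\hbar^\infty)$. They satisfy Definition \ref{dfn:strict} for the same reasons as the $Q_\hbar$, and their range is an algebra. This proves part 3. \eop

\section{Strict deformation of foliation algebras}

In this section $\calg$ is as in Section \ref{sec:fol} and is Hausdorff. The vector field $y\partial_x$ is in general not complete on $\calg\ltimes FM$, so the regular representation need not be covariant. We first enlarge the space on which it acts.

\subsection{Developing the groupoid}

By a $\calg$-space we mean a second countable Hausdorff space $S$ with a local homeomorphism $p:S\to M$ and a continuous action of $\calg$ along $p$. A local homeomorphism from a connected Hausdorff one-manifold to $\R$ is injective. Hence $p$ identifies each component of $S$ with an open interval.

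We call $S$ \emph{admissible} if the action is free and each orbit meets each component at most once. For example, $\calg$ is admissible, with $p=\rng$ and left translation. Indeed, its orbits are the fibers of $\src$, and $\src$ is injective on components.

The next lemma is a form of Haefliger's theorem \cite{h} that a null-homotopic closed transversal forces one-sided holonomy. We give a direct proof.

\begin{lem}\label{lem:dev}
There is an admissible $\calg$-space $S$ that contains $\calg$ as an open invariant subset and each of whose components is mapped onto a component of $M$.
\end{lem}

\pf Let $S$ be admissible, and let $C$ be a component with $p(C)=(z',z)$ and $z<\infty$. Let $\sigma:(z',z)\to C$ be the inverse of $p$, and let $I=(z',\infty)$, in the same component of $M$. By admissibility, $g\mapsto g\,\sigma(\src(g))$ is an equivariant open embedding of $\src^{-1}(z',z)$ into $S$. We glue $\src^{-1}(I)$ to $S$ along this embedding and call the result $S'$. Its \emph{new} points are the arrows $g$ with $\src(g)\in[z,\infty)$.

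To see that $S'$ is Hausdorff, it suffices to separate a new point $g$ from a point $b\in S$. If $\src(g)>z$, then $\src^{-1}(z,\infty)$ is a neighborhood of $g$ disjoint from $S$. Suppose that $\src(g)=z$ and that $g$ and $b$ cannot be separated. Then $p(b)=\rng(g)$. After translating by a bisection through $g^{-1}$, we may assume that $g$ is the unit at $z$. Every neighborhood of $b$ in $S$ then meets the open set $I$ of units, and $I\cap S=C$. Since $C$ is closed in $S$, we get $b\in C$. This contradicts $p(b)=z$.

The action on $S'$ is free, and the new orbits are fibers of $\src$. In a component of $S'$ the new points form a closed set. Since bisections preserve the orientation, this set contains a right neighborhood of each of its points. It is therefore a final segment of the component, possibly empty or the whole component. The map $\src$ is injective on this segment, which is a connected subset of $\calg$. The remaining points lie in a single component of $S$. Hence $S'$ is admissible, and the component containing $C$ now reaches $+\infty$. In the same way one extends a component to $-\infty$.

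Start from $S_0=\calg$ and iterate. Each stage has countably many components. We can therefore arrange a sequence $S_0\subset S_1\subset\cdots$ in which every component of every stage is eventually extended in both directions. Any compact subset of the union lies in one stage. So the union is Hausdorff and admissible, and it has the required property. \eop

\subsection{The general case}

\begin{thm}\label{thm:fol}
Let $\calg$ be Hausdorff. The action (\ref{eq:action}) on $\cala_\calg\subset C_r^*(\calg\ltimes FM)$ has a regular covariant representation. Consequently $C_r^*(\calg\ltimes FM)$ has a strict quantization with expansion $R$, defined on all of $\cala_\calg$. Every countable subset of $\cala_\calg$ lies in a dense $\calh_1$-stable $*$-subalgebra that has a strict deformation quantization with expansion $R$.
\end{thm}

\pf Take $S$ from Lemma \ref{lem:dev}, and let $H=L^2(S\times\R^+,\omega)$. The groupoid $\calg\ltimes FM$ acts on $S\times\R^+$ and preserves $\omega$. This gives a $*$-representation of $\cala_\calg$ on $H$.

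Enumerate the components of $S$, and remove from each one the saturation of the preceding ones. By admissibility, the union $\Sigma$ of the remaining sets is a Borel set that meets each orbit exactly once. As the action is free and preserves $\omega$, the representation on $H$ is a direct integral over $\Sigma\times\R^+$ of regular representations $\lambda_m$. Hence $\|a\|_H\leq\|a\|_r$.

The space $S\times\R^+$ is a disjoint union of half-planes. So the operators
\[
X_0=y\partial_x,\qquad L=y\partial_y-\tfrac12
\]
generate a unitary representation of the $ax+b$ group on $H$. The smooth vectors are the $w$ for which all the distributions $X_0^jL^kw$ lie in $H$. The chain rule gives (\ref{eq:cov}) on distributions. It follows that $X_0^jL^kaw$ is a finite sum of terms $bX_0^{j'}L^{k'}w$ with $b\in\cala_\calg$. Thus $a$ preserves $H^\infty$.

Now fix $a$ and $\epsilon$. Choose $m=(z,y_0)\in FM$ and a finitely supported unit vector $c=(c_g)\in\ell^2(\src^{-1}(z))$ with $\|\lambda_m(a)c\|>\|a\|_r-\epsilon$. The arrows $g$ in the support of $c$ lie in distinct components of $\calg$, and these components are bisections. They transport $c$ to a unit vector $c(m')$ for each $m'$ near $m$. The function $\|\lambda_{m'}(a)c(m')\|^2$ is a fixed linear combination of values of the continuous function $a^*a$, so it is continuous. Choose a neighborhood $O$ of $m$ on which
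\[
\|\lambda_{m'}(a)c(m')\|>\|a\|_r-\epsilon,\qquad |y/y_0-1|\sum_g|c_g|<\epsilon .
\]
Let $\beta\in C_c^\infty(O)$ have $L^2$ norm one. Viewing $FM$ as a subset of $S\times\R^+$, put
\[
w^0_\hbar=e^{-ix/(\hbar y_0)}\beta,\qquad w_\hbar=\sum_gc_gU_gw_\hbar^0,
\]
where $U_g$ is translation by the component of $g$. In the decomposition of $L^2(\calg\ltimes FM)\subset H$ over the source, the vector $w_\hbar$ has the component $w_\hbar^0(m')c(m')$ at $m'$. Hence $\|w_\hbar\|=1$ and $\|aw_\hbar\|\geq\|a\|_r-\epsilon$. In particular $\|a\|_H=\|a\|_r$, so the representation of the reduced algebra is faithful.

The phases do not depend on $y$, so $\|w_\hbar\|_4$ does not depend on $\hbar$. Finally, $(\hbar D-1)w_\hbar^0=(y/y_0-1)w^0_\hbar+O(\hbar)$, and $[\hbar D,U_g]w^0_\hbar=O(\hbar)$ by the chain rule. Hence $\limsup\|(\hbar D-1)w_\hbar\|\leq\epsilon$. The representation is regular, and Theorem \ref{thm:main} applies. \eop

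\subsection{An integral formula for group actions}

Let a countable group $\Gamma$ act on $\R$ by orientation preserving diffeomorphisms, and let $\cala_\Gamma=C_c^\infty(\R\times\R^+)\rtimes\Gamma$. In this case there is a canonical deformed product on the whole of $\cala_\Gamma$. With $\psi=\phi^{-1}$, define $fU_\phi\star_\hbar gU_{\phi_1}=hU_{\phi\phi_1}$, where
\begin{equation}\label{eq:int}
h(x,y)=\frac1{2\pi\hbar}\iint e^{\frac i\hbar\left(\frac{x'-x}{y}-\frac{\psi(x')-\psi(x)}{y'}\right)}\sqrt{\psi'(x)\psi'(x')}\,f(x',y)\,g(\psi(x),y')\,\frac{dx'\,dy'}{y'^2}.
\end{equation}
The integrand has compact support in all four variables, so $h\in C_c^\infty(\R\times\R^+)$.

\begin{thm}\label{thm:int}
For every $\hbar>0$ the product $\star_\hbar$ is associative. There is a norm $\|\cdot\|_\hbar$ for which the completion of $(\cala_\Gamma,\star_\hbar)$ is the $C^*$-algebra $\mathbb K\otimes C_r^*(\Gamma)$, where $\mathbb K$ denotes the compact operators. With $\|\cdot\|_0=\|\cdot\|_r$, the functions $\hbar\mapsto\|a\|_\hbar$ are continuous on $[0,\infty)$, and
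\[
\Big\|a\star_\hbar b-\sum_{n<N}(i\hbar)^nF_n(a,b)\Big\|_\hbar=O(\hbar^N)\qquad\text{for all }N.
\]
The adjoint of $a$ in the completion need not lie in $\cala_\Gamma$, but it differs from $a^*$ by $O(\hbar)$.
\end{thm}

\pf Write $\hat v(k)=(2\pi)^{-1/2}\int e^{ikx}v(x)\,dx$. Let $H_+\subset L^2(\R)$ consist of the $v$ with $\hat v$ supported in $k\geq0$. Define $T(f):L^2(\R)\to H_+$ by
\[
\widehat{T(f)v}(k)=(2\pi)^{-1/2}\int e^{ikx}f\Big(x,\frac1{\hbar k}\Big)v(x)\,dx,\qquad k>0,
\]
and let $V_\phi v=\sqrt{\psi'}\,(v\circ\psi)$. Substituting $k=1/(\hbar y)$ in the composition of the kernels, one finds $T(f)V_\phi T(g)V_\phi^{-1}=T(h)$, with $h$ as in (\ref{eq:int}). Therefore the operators
\[
\Op_\hbar(fU_\phi)=T(f)V_\phi|_{H_+}\otimes\lambda_\phi\qquad\text{on }H_+\otimes\ell^2(\Gamma),
\]
where $\lambda$ is the regular representation of $\Gamma$, satisfy $\Op_\hbar(a)\Op_\hbar(b)=\Op_\hbar(a\star_\hbar b)$.

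As $f$ varies, the kernel of $T(f)V_\phi$ in the variables $(k,x)$ runs through all of $C_c^\infty(\R^+\times\R)$. A nonzero compactly supported function of $x$ cannot annihilate $H_+$, since its Fourier transform is entire. So $\Op_\hbar$ is injective, and $\star_\hbar$ is associative. The same description shows that the range of $\Op_\hbar$ is dense in $\mathbb K(H_+)\otimes C_r^*(\Gamma)$, and that $\Op_\hbar(a)$ is norm continuous for $\hbar>0$. We set $\|a\|_\hbar=\|\Op_\hbar(a)\|$.

By Propositions \ref{prop:prod}, \ref{prop:adj} and \ref{prop:norm}, it remains to show that $\Op_\hbar(a)=q_\hbar(a)+O(\hbar^\infty)$. In Theorem \ref{thm:fol} we may take $S=\calg=\R\times\Gamma$. After Fourier transform in $x$ we have $D=ky$. So we can identify $\cale$ with $H_+\otimes\ell^2(\Gamma)$ by
\[
\widehat{w(\xi)}(k)=y^{-1/2}\,\hat w(k,y)\big|_{y=\xi/k}.
\]
Choose $\beta\in C_c^\infty(\R^+)$ such that $a\,\beta(y)=a$. For $v\in\cale$ with $\hat v$ smooth and compactly supported in $\R^+$, put $w=\beta(y)y^{1/2}v(x)$. Then $w\in H^\infty$ and $\|w\|_m\leq C\|v\|$. Since $U_\phi(y^{1/2}v)=y^{1/2}(V_\phi\otimes\lambda_\phi)v$, we have $Eaw=\Op_\hbar(a)v$. Also $\chi(\hbar D)w=\beta Jv$. Hence
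\[
\Op_\hbar(a)v-q_\hbar(a)v=Ea\big(1-\chi(\hbar D)\big)w,
\]
which is $O(\hbar^\infty)\|v\|$ by Lemma \ref{lem:div}. \eop

\section{Actions without a strict deformation}\label{sec:sharp}

Theorem \ref{thm:twist} deforms every action formally. We now show that the strict statements need hypotheses. The first example rests on the classical fact that a commutator of bounded self-adjoint operators cannot be definite and invertible \cite{p}.

\begin{prop}
Let $B\subset\R\times\R^+$ be a closed disc, and let $\calh_1$ act on $C^\infty(B)\subset C(B)$ by $X=y\partial_x$, $Y=y\partial_y$ and $\delta=0$. This action has no strict quantization.
\end{prop}

\pf Let $a=x$ and $b=-1/y$, so that $\Pi(a,b)=-\Pi(b,a)=1$. A strict quantization would satisfy
\[
[Q_\hbar(a),Q_\hbar(b)]=i\hbar\,Q_\hbar(1)+O(\hbar^2).
\]
Let $\mu$ be a point of the spectrum of $Q_\hbar(a)$ with $|\mu|=\|Q_\hbar(a)\|$. Then $|\mu|\to\|a\|>0$. Extend evaluation at $\mu$ to a state $\varphi$ of $A_\hbar$. It satisfies $\varphi(Q_\hbar(a)c)=\varphi(c\,Q_\hbar(a))=\mu\varphi(c)$ for all $c$. So $\varphi$ vanishes on the commutator, and $\varphi(Q_\hbar(1))=O(\hbar)$. But
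\[
\mu\,\varphi(Q_\hbar(1))=\varphi\big(Q_\hbar(a)Q_\hbar(1)\big)=\mu+O(\hbar),
\]
a contradiction. \eop

This action is projective. The relations (\ref{eq:cov}) even hold for it, with skew-symmetric $X_0$ and $L$, on the smooth functions with compact support in the interior of $B$. So the unitary group representation in Definition \ref{dfn:cov} cannot be replaced by a representation of the Lie algebra.

The second example concerns the Hausdorff condition. Let $\phi_1$ and $\phi_2$ be increasing diffeomorphisms of $\R$ with fixed point sets $(-\infty,0]$ and $[0,\infty)$ respectively. They commute. This is the holonomy near the compact leaf of a Reeb foliation of $S^3$.

\begin{prop}
Let $\calg$ be the groupoid of germs of the group generated by $\phi_1$ and $\phi_2$. The bracket $\Pi$ given by (\ref{eq:action}) is not well defined on the image of $\cala_\calg$ in $C_r^*(\calg\ltimes FM)$.
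\end{prop}

\pf For $f\in C_c^\infty(FM)$ consider $a=xf\,(1-U_{\phi_1})(1-U_{\phi_2})$ as a function on the groupoid. Over $x>0$ the germ of $\phi_2$ is trivial, and the four terms cancel in pairs. Over $x<0$ the same happens because the germ of $\phi_1$ is trivial. Over $x=0$ the coefficient $xf$ vanishes. Thus $a=0$ in the reduced algebra.

On the other hand, none of $\phi_1$, $\phi_2$, $\phi_1\phi_2$ has trivial germ at $0$. For $g\in C_c^\infty(FM)$, the formulas (\ref{eq:action}) therefore give $\Pi(a,g)$ the value $y\,f\,Y(g)$ at the unit $(0,y)$. This is nonzero for suitable $f$ and $g$, and then $\|\Pi(a,g)\|_r\neq0$. \eop

\end{document}
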